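\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb{R}}

\begin{document}

\title[Blowup for the Hydrostatic Euler Equations]{A Short Proof of Blowup for the Hydrostatic Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{hydrostatic Euler equations, finite time singularity, monotone quantity}
\subjclass[2020]{Primary 35Q31; Secondary 35B44, 35Q35}


\begin{abstract}
We deduce Wong's blowup theorem for the hydrostatic Euler equations from the decay of a single integral. The proof requires no estimate of the pressure and no propagation of convexity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the hydrostatic Euler equations\footnote{They are also known as the two-dimensional inviscid primitive equations.} for a velocity $(u,v)(t,x,y)$ and a pressure $p(t,x)$ in the channel $\RE\times[0,1]$:
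\begin{gather}
u_t+uu_x+vu_y=-p_x, \label{e:mom}\\
u_x+v_y=0, \label{e:div}
\end{gather}
supplemented by the initial and boundary conditions
\begin{gather}
u(0,x,y)=u_0(x,y), \label{e:ic}\\
v(t,x,0)=v(t,x,1)=0. \label{e:bc}
\end{gather}

The system arises from the Euler equations when the width of the channel tends to zero \cite{Gre99,Bre03}. It can be solved for a short time under the local Rayleigh condition \cite{Bre99,MW12} or for analytic data \cite{KTVZ11}, while in Sobolev spaces it is in general ill-posed \cite{HN16}.

Finite time blowup was established by C. Cao, S. Ibrahim, K. Nakanishi and E. S. Titi \cite{CINT15} for symmetric flows, and by T. K. Wong \cite{Won15} without symmetry. Like the work of W. E and B. Engquist \cite{EE97} on the Prandtl equations, both papers restrict the flow to a vertical segment. There $a=-u_x$ solves the inviscid Proudman--Johnson equation
\begin{equation}\label{e:PJ}
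a_t+\Big(\int_0^y a\Big)a_y=a^2-2\int_0^1a^2\,dy.
\end{equation}
The difficulty is that the last term, which comes from the pressure, opposes the growth of $a$. Wong controls it by showing that $a$ stays increasing and convex in $y$, and then applying an $L^2$ inequality for such functions. A second method is to solve \eqref{e:PJ} in Lagrangian variables and to study the asymptotics of the integrals in the solution formula; see S. Childress, G. R. Ierley, E. A. Spiegel and W. R. Young \cite{CISY89}, A. Sarria and R. Saxton \cite{SS13,SS15}, and \cite{Sar15}. A third uses self-similar profiles \cite{CINT15,CIL24,CIQ26}, and describes the singularity in detail for particular classes of data.

We give a shorter proof of Wong's theorem, stated as theorem \ref{t:main} below. We keep his restriction to a moving segment, and we use the flow along the segment as the Lagrangian works do. However, we neither estimate the pressure nor solve \eqref{e:PJ}. The pressure cancels from the equation for the difference $b=a(t,1)-a$, and that equation gives
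\begin{equation}\label{e:key}
\frac{d}{dt}\int_0^1\frac{dy}{\sqrt b}=-\frac12\int_0^1\sqrt b\;dy.
\end{equation}
By the Cauchy--Schwarz inequality, the square of $\int_0^1 b^{-1/2}\,dy$ decreases at least at unit rate, which cannot go on forever.

Identity \eqref{e:key} is the new ingredient; we are not aware of an earlier use of it. It replaces the pressure formula, the propagation of convexity and the inequality for convex functions in \cite{Won15}. We also dispense with the bounds on $u$ and $p_x$ assumed there. Section \ref{s:main} proves the theorem, apart from a short lemma whose proof is in section \ref{s:lemma}. Section \ref{s:time} is a complement on the exact blowup time and is not needed for the theorem.

\section{Blowup Theorem and Its Proof}\label{s:main}

We call a solution \emph{smooth on $[0,\tau)$} if it is smooth on $[0,\tau)\times\RE\times[0,1]$; nothing is required as $|x|\to\infty$. We write $X(t,\hat x,1)$ for the position of the particle on the upper wall that starts at $\hat x$, so that $\dot X=u(t,X,1)$ and $X(0)=\hat x$.

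\begin{thm}[Blowup]\label{t:main}
Assume that for some $\hat x,\hat u\in\RE$,
\begin{gather}
u_0(\hat x,y)=\hat u\quad\text{for } 0\le y\le1, \label{e:h1}\\
u_{0xy}(\hat x,0)=0,\qquad u_{0xyy}(\hat x,y)<0\quad\text{for } 0<y<1. \label{e:h2}
\end{gather}
Then there is a finite $T>0$, depending only on $u_{0x}(\hat x,\cdot)$, with the following property. If a solution of \eqref{e:mom}--\eqref{e:bc} is smooth on $[0,\tau)$, then $\tau\le T$ and
\begin{equation}\label{e:rate}
u_x(t,X(t,\hat x,1),1)\le-\frac1{T-t}\qquad\text{for }0\le t<\tau.
\end{equation}
In particular, if the solution remains smooth on $[0,T)$, then
\begin{equation}\label{e:lim}
\lim_{t\to T^-}u_x(t,X(t,\hat x,1),1)=-\infty.
\end{equation}
\end{thm}

This contains \cite[Theorem 2.1]{Won15}, which has the same hypotheses and concludes that either \eqref{e:lim} holds or $\max\{\|u\|_{L^\infty},\|p_x\|_{L^\infty}\}\to\infty$ as $t\to T^-$.\footnote{Smoothness on $[0,T)$ is understood there as well. It is made explicit when the theorem is applied in \cite[Theorem 2.6 and Section 6]{SW15}.}

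\begin{proof}
Fix a solution which is smooth on $[0,\tau)$.

\medskip\noindent
\underline{Step 1:} (Restrict to a Segment)
\smallskip

The segment $x=\hat x$ stays vertical as it moves with the fluid:

\begin{lem}[Moving Segment]\label{l:seg}
Under \eqref{e:h1}, the path $X(t):=X(t,\hat x,1)$ exists on all of $[0,\tau)$, and $u(t,X(t),y)=\dot X(t)$ for every $y\in[0,1]$.
\end{lem}

We prove this in section \ref{s:lemma}. Put
\[
a(t,y):=-u_x(t,X(t),y),\qquad w(t,y):=v(t,X(t),y).
\]
By \eqref{e:div} and \eqref{e:bc}, we have $w_y=a$ and $w(t,0)=w(t,1)=0$, hence $\int_0^1a\,dy=0$. The $x$-derivative of \eqref{e:mom} is
\[
u_{xt}+uu_{xx}+u_x^2+vu_{xy}+v_xu_y=-p_{xx}.
\]
On the segment $u=\dot X$ and $u_y=0$, so this reads
\begin{equation}\label{e:a}
a_t+wa_y=a^2+p_{xx}(t,X(t)).
\end{equation}

\medskip\noindent
\underline{Step 2:} (Cancel the Pressure)
\smallskip

Let $m(t):=a(t,1)$ and $b:=m-a$. Subtract \eqref{e:a} from the same equation at $y=1$, where $w=0$. Since $a$ has mean zero, we obtain
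\begin{equation}\label{e:b}
b_t+wb_y=m^2-a^2=(2a+b)\,b,\qquad \int_0^1b\,dy=m.
\end{equation}
By \eqref{e:h2}, the initial value $b_0(y)=u_{0x}(\hat x,y)-u_{0x}(\hat x,1)$ is concave and strictly decreasing, with $b_0(1)=0$. Thus $b_0(y)\ge b_0(0)(1-y)>0$ on $[0,1)$, and we may define
\begin{equation}\label{e:T}
T:=\Big(\int_0^1\frac{dy}{\sqrt{b_0}}\Big)^2\le\frac4{b_0(0)}<\infty.
\end{equation}

\medskip\noindent
\underline{Step 3:} (A Decreasing Integral)
\smallskip

Let $Y(t,y)$ solve $Y_t=w(t,Y)$, $Y(0,y)=y$. As $w$ vanishes at both ends, $Y(t,\cdot)$ is an increasing diffeomorphism of $[0,1]$. The functions $\rho:=Y_y$, $A:=a(t,Y)$ and $B:=b(t,Y)$ satisfy
\begin{equation}\label{e:ode}
\rho_t=A\rho,\qquad B_t=(2A+B)B.
\end{equation}
The second equation preserves the sign of $B$. So for $y<1$ we have $B>0$, and
\[
\partial_t\Big(\frac{\rho}{\sqrt B}\Big)=\frac{\rho}{\sqrt B}\Big(A-\frac{2A+B}2\Big)=-\frac12\,\rho\sqrt B.
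\]
Integrating in $t$ and $y$, and changing variables by $dY=\rho\,dy$, we find
\[
I(t):=\int_0^1\frac{dy}{\sqrt{b(t,y)}}=\sqrt T-\frac12\int_0^t\!\!\int_0^1\sqrt{b(s,y)}\,dy\,ds.
\]
Hence $I$ is finite and $C^1$, and \eqref{e:key} holds. By the Cauchy--Schwarz inequality,
\[
(I^2)'=-\int_0^1\frac{dy}{\sqrt b}\,\int_0^1\sqrt b\;dy\le-1.
\]
Therefore $0<I(t)^2\le T-t$ on $[0,\tau)$, which forces $\tau\le T$. Lastly, Jensen's inequality for the convex function $s\mapsto s^{-1/2}$ gives
\[
m(t)=\int_0^1b\,dy\ge\frac1{I(t)^2}\ge\frac1{T-t}.
\]
This is \eqref{e:rate}, and \eqref{e:lim} follows.
\end{proof}

\begin{rem}
Hypothesis \eqref{e:h2} served only to ensure that $b_0>0$ on $[0,1)$ and that $b_0^{-1/2}$ is integrable. So it suffices that $u_{0x}(\hat x,\cdot)$ attains its minimum only at $y=1$, with nonzero slope there. For \eqref{e:PJ}, blowup under conditions of this kind is known from the solution formula \cite{Sar15,SS15}. The integrability cannot be omitted: the steady flow
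\[
u=x\cos\pi y,\qquad v=-\pi^{-1}\sin\pi y,\qquad p=-x^2/2
\]
has $b_0=1+\cos\pi y$ at $\hat x=0$, and the integral in \eqref{e:T} diverges only logarithmically.
\end{rem}

\section{Proof of the Moving Segment Lemma \ref{l:seg}}\label{s:lemma}

That the segment stays vertical is Wong's observation \cite[Section 3]{Won15}. We derive it from an energy identity, after identifying the speed of the segment with the flux through the channel.

\begin{proof}[Proof of lemma \ref{l:seg}]
By \eqref{e:div} and \eqref{e:bc}, the flux $Q(t):=\int_0^1u(t,x,y)\,dy$ does not depend on $x$. For $0\le t<\tau$, set
\[
\xi(t):=\hat x+\int_0^tQ(s)\,ds,\qquad U(t,y):=u(t,\xi(t),y)-Q(t).
\]
Then $\int_0^1U\,dy=0$, and \eqref{e:mom} at $x=\xi(t)$ becomes
\[
U_t+u_xU+vU_y=-p_x-\dot Q.
\]
The right side is independent of $y$, hence orthogonal to $U$. Multiplying by $2U$ and integrating by parts with $v_y=-u_x$, we get
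\[
\frac d{dt}\int_0^1U^2\,dy=-3\int_0^1u_xU^2\,dy.
\]
Now $U(0,\cdot)=0$ by \eqref{e:h1}, and $u_x(t,\xi(t),y)$ is bounded for $t$ in any compact subinterval of $[0,\tau)$. Gr\"onwall's inequality yields $U\equiv0$, that is, $u(t,\xi,y)=\dot\xi$. Taking $y=1$ shows that $\xi=X$.
\end{proof}

\begin{rem}
The segment acts as a piston which spans the channel, so its speed can be read off from the flux at any fixed cross section. It therefore cannot reach infinity while the solution is smooth. This is why theorem \ref{t:main} involves no alternative on $\|u\|_{L^\infty}$ or $\|p_x\|_{L^\infty}$.
\end{rem}

\section{The Exact Blowup Time}\label{s:time}

Like the time $3/m(0)$ obtained in \cite{Won15}, the number \eqref{e:T} overestimates the lifespan. If step 3 is carried out with two particles in place of one, its differential inequality becomes an equality, and we obtain \eqref{e:lim} at the optimal time. For distinct $\alpha,\beta>0$, let $K(\alpha,\beta):=(\log\alpha-\log\beta)/(\alpha-\beta)$. We use the classical bounds for the logarithmic mean,
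\begin{equation}\label{e:K}
\frac2{\alpha+\beta}\le K(\alpha,\beta)\le\frac1{\sqrt{\alpha\beta}},
\end{equation}
which reduce to $\tanh s\le s\le\sinh s$ when $\alpha/\beta=e^{2s}$ with $s>0$.

\begin{prop}\label{p:time}
Theorem \ref{t:main} holds with $T$ equal to
\[
T_*:=\int_0^1\!\!\int_0^1K\big(b_0(y_1),b_0(y_2)\big)\,dy_1\,dy_2.
\]
\end{prop}

\begin{proof}
By \eqref{e:K} and \eqref{e:T}, $T_*$ is finite. Take $y_1\ne y_2$ in $[0,1)$, so that $b_0(y_1)\neq b_0(y_2)$, and let a subscript $i$ denote evaluation at $y_i$. Since $A_i+B_i=m$, \eqref{e:ode} gives
\[
\partial_t(B_1-B_2)=(A_1+A_2)(B_1-B_2),\qquad \partial_t\log(B_1/B_2)=-(B_1-B_2).
\]
The first equation shows that $B_1-B_2=\rho_1\rho_2\,(b_0(y_1)-b_0(y_2))$. The second then yields
\[
\partial_t\big(\rho_1\rho_2K(B_1,B_2)\big)=\frac{\partial_t\log(B_1/B_2)}{b_0(y_1)-b_0(y_2)}=-\rho_1\rho_2.
\]
Integrating in $t$, $y_1$ and $y_2$, and then using \eqref{e:K} and Jensen's inequality, we conclude that
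\[
T_*-t=\int_0^1\!\!\int_0^1K\big(b(t,y_1),b(t,y_2)\big)\,dy_1\,dy_2\ge\Big(\int_0^1b\,dy\Big)^{-1}=\frac1{m(t)}>0
\]
for all $t\in[0,\tau)$.
\end{proof}

\begin{rem}
Write $K(\alpha,\beta)=\int_0^\infty\frac{dr}{(r+\alpha)(r+\beta)}$ and substitute $r=1/\mu-m(0)$. This gives
\[
T_*=\int_0^{1/m(0)}\Big(\int_0^1\frac{dy}{1-\mu\,a(0,y)}\Big)^2d\mu,
\]
which is the known expression \cite{SS13,Sar15} for the lifespan of the solution $a$ of \eqref{e:PJ}. That solution generates a solution of \eqref{e:mom}, \eqref{e:div} and \eqref{e:bc} with $u=\hat u-(x-\hat x-\hat ut)\,a(t,y)$, which is smooth on $[0,T_*)$ and has the prescribed $u_{0x}(\hat x,\cdot)$. So no time smaller than $T_*$ is possible in theorem \ref{t:main}.
\end{rem}

\end{document}
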